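\documentclass[10pt,a4paper]{article}
\usepackage[T1]{fontenc}
\usepackage{lmodern}
\usepackage[margin=25mm]{geometry}
\usepackage{amsmath,amssymb,amsthm,booktabs,enumitem,float}
\usepackage[hidelinks]{hyperref}
\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newcommand{\C}{\mathbb C}
\newcommand{\CP}{\mathbb CP}
\newcommand{\SU}{\mathrm{SU}}
\newcommand{\SO}{\mathrm{SO}}
\newcommand{\SL}{\mathrm{SL}}
\newcommand{\g}{\mathfrak g}
\newcommand{\cO}{\mathcal O}
\newcommand{\cS}{\mathcal S}
\newcommand{\cZ}{\mathcal Z}
\newcommand{\Ind}{\operatorname{Ind}}
\newcommand{\Nul}{\operatorname{Nul}}
\newcommand{\Hom}{\operatorname{Hom}}
\newcommand{\dd}{\mathrm d}
\newcommand{\db}{\bar\partial}

\begin{document}
\begin{center}
Claude\\
Autonomous unpublished manuscript
\end{center}

\begin{center}
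{\Large\bfseries A twistor proof of the index, nullity and integrability
theorems for homogeneous minimal two-spheres in complex hyperquadrics\par}
\vspace{12pt}
\begin{minipage}{0.9\textwidth}
\footnotesize
\hrule\vspace{5pt}
\noindent\textbf{Abstract}\quad
Chen, Huang and Yi found the Morse index and normal nullity of the linearly
full homogeneous minimal two-spheres in complex hyperquadrics, and showed that
their normal Jacobi fields are integrable. We give a short proof of both
results. Along a twistor lift, the second variation of energy is a difference
of two squares, and the linearized horizontality equation is surjective. The
formulas then follow from the Riemann--Roch theorem, and integrability from the
implicit function theorem.
\par\smallskip
\noindent\textbf{Keywords}\quad
Morse index, Jacobi fields, minimal two-sphere, complex hyperquadric,
twistor lift
\par\smallskip
\noindent\textbf{MSC(2020)}\quad 53C42, 53C28, 58E12
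\par\vspace{5pt}\hrule
\end{minipage}
\end{center}

\section{Introduction}

Homogeneous minimal two-spheres are among the few minimal surfaces of high
codimension whose second variation is understood exactly. In the hyperquadric
$Q_n\subset\CP^{n+1}$ they were classified by Peng--Wang--Xu \cite{PWX}, and
they form four families of $\SU(2)$-orbits.

Ball--Madnick \cite{BM1} obtained the index and nullity of the corresponding
surfaces in round spheres, and Cui--Huang \cite{CH} did so in complex
projective spaces. Chen--Huang--Yi \cite{CHY} settled the case of $Q_n$. These
three papers split the normal Jacobi operator into finite matrices by the
Peter--Weyl theorem. For $Q_n$, the inertia of the matrices is found through
explicit spectra, binomial sums and determinant identities, with separate
arguments for orbits of zero and of nonzero weight.

For round spheres there is also a holomorphic approach, which goes back to
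Ejiri \cite{Ejiri} and Montiel--Urbano \cite{MU}. The work closest to ours in
method is a second paper of Ball--Madnick \cite{BM2}. They place the second
variation of area of a totally isotropic surface in $S^{2n}$ in a chain of
quadratic forms, in which consecutive members differ by a difference of two
squares. Solving $\partial$- and $\db$-equations then gives bounds for the
index and nullity, and these are exact for unramified two-spheres.

Here we reprove the two theorems of \cite{CHY} by an argument of this kind. The
metric on $Q_n$ is the restriction of the Fubini--Study metric with holomorphic
sectional curvature $4$. For a minimal immersion $f$, let $J_f$ be the normal
Jacobi operator, $\Ind f$ the Morse index of area, and
$\Nul f=\dim_{\mathbb R}\ker J_f$.

\begin{theorem}[Index and nullity \cite{CHY}]\label{thm:index}
A linearly full homogeneous minimal immersion $f:S^2\to Q_n$ has the index and
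nullity listed in Table~\ref{tab:main}. In every case, if $K$ is its Gauss
curvature, then
\begin{equation}\label{eq:unified}
 \Ind f+\frac12\Nul f=n\left(1+\frac4K\right)-3.
\end{equation}
\end{theorem}

\begin{table}[H]
\centering
\caption{Index and nullity, in the parameters of Theorem~\ref{thm:class}.}
\label{tab:main}
\renewcommand{\arraystretch}{1.35}
\begin{tabular}{@{}llll@{}}
\toprule
Type & $n$ & $\Ind f$ & $\Nul f$\\
\midrule
I & $2n_0$ & $(n_0-\lambda)\{n_0(n_0+\lambda)-1\}$
  & $4n_0^2+6n_0-2\lambda-6$\\
II & $m_0-1$ or $2m_0$ & $\frac{m_0-\mu}2\{n(m_0+\mu)-2\}$
  & $2n(m_0+1)+2(m_0-\mu)-6$\\
III.I & $2m$ & $m(m^2-1)$ & $4m^2+6m-6$\\
III.II & $m_1+m_2$ & $\frac{n-2}4(m_1^2+m_2^2+n)$
  & $m_1^2+m_2^2+\frac{n(n+6)}2-6$\\
\bottomrule
\end{tabular}
\end{table}

\begin{theorem}[Integrability \cite{CHY}]\label{thm:int}
For $f$ as in Theorem~\ref{thm:index}, there is a smooth family of minimal
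immersions $\Phi(v,\cdot):S^2\to Q_n$, parametrized by $v$ near $0$ in
$\ker J_f$ and all conformal for the conformal structure induced by $f$, with
\[
 \Phi(0,\cdot)=f,\qquad
 \bigl(\partial_t\Phi(tv,\cdot)|_{t=0}\bigr)^\perp=v\quad(v\in\ker J_f).
\]
\end{theorem}

We work with the energy instead of the area, and regard fields along $f$ as
functions $s$ with values in $\mathfrak{so}(n+2,\C)$. The analogue of the
identity of \cite{BM2} is then just $\|\partial s\|=\|\db s\|$. It reduces the
index and nullity of all four families to the surjectivity of an operator
between spaces of holomorphic sections. That surjectivity follows from
elementary facts about $\mathfrak{sl}_2$-weights, and it also yields
integrability. We compute no eigenvalue and no second fundamental form. Apart
from textbook material, the proof relies only on the classification \cite{PWX}
and on the comparison of area and energy by Ejiri--Micallef \cite{EM}.

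Section~\ref{sec:setup} describes the models and their twistor lifts.
Theorem~\ref{thm:index} is proved in Section~\ref{sec:index}, and
Theorem~\ref{thm:int} in Section~\ref{sec:int}.

\section{Homogeneous minimal two-spheres}\label{sec:setup}

On $\C^{n+2}$ we use the bilinear form $(x,y)=x^ty$ and the Hermitian form
$\langle x,y\rangle=(x,\bar y)$. The words \emph{null} and \emph{isotropic}
refer to the first, and \emph{orthogonal} to the second. Thus $Q_n$ is the set
of null lines. An immersion into $Q_n$ is called homogeneous when its image is
an orbit of a group of isometries, and linearly full when it is not congruent
under $\mathrm O(n+2)$ to an immersion into a smaller standard quadric.

Let $V_m$ be the irreducible complex representation of $\SU(2)$ with weights
$m,m-2,\dots,-m$, and let $T$ be the diagonal torus. We need the following part
of the classification, with the types labelled as in \cite{CHY}.

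\begin{theorem}[Peng--Wang--Xu \cite{PWX}]\label{thm:class}
Up to congruence and reparametrization, a linearly full homogeneous minimal
immersion $f:S^2=\SU(2)/T\to Q_n$ has the form $f(gT)=[\rho(g)z_0]$, where the
representation $\rho:\SU(2)\to\SO(n+2)$ and the null vector $z_0$ are of one of
the following types.
\begin{itemize}[leftmargin=3em,itemsep=1pt]
\item[\textup{I.}] $\C^{n+2}\cong V_{n_0}\oplus V_{n_0}$ with $n_0$ odd, $z_0$
has weight $\lambda>0$, and $K=8/(n_0^2+2n_0-\lambda^2)$.
\item[\textup{II.}] $\C^{n+2}\cong V_{m_0}$ or $V_{m_0}\oplus V_{m_0}$ with
$m_0$ even, $z_0$ has weight $\mu>0$, and $K=8/(m_0^2+2m_0-\mu^2)$.
\item[\textup{III.}] $\C^{n+2}\cong V_{m_1}\oplus V_{m_2}$ with $m_1,m_2$ even,
$z_0$ has weight $0$, and $K=16/(m_1^2+m_2^2+2n)$. Either $m_1=m_2=m>0$
\textup{(Type III.I)} or $m_1>m_2\ge0$ \textup{(Type III.II)}.
\end{itemize}
\end{theorem}

In Type II we write $(n_0,\lambda)$ for $(m_0,\mu)$. This type has a further
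parameter $\tau$, the position of $z_0$ in its weight space, which plays no
role below.

Extend $\rho$ to $\SL(2,\C)$, and let $e\in\g:=\mathfrak{so}(n+2,\C)$ be the
standard raising operator. It raises weights by $2$, its adjoint
$e^*=-\bar e$ lowers them by $2$, and conjugation reverses them. We give $S^2$
the complex structure of $\SL(2,\C)/B$, where $B$ is the lower triangular
subgroup. The induced metric is $\SU(2)$-invariant, so $f$ is conformal, and
hence harmonic.

A $T$-invariant subspace $A$ of $\C^{n+2}$ or of $\g$ determines a subbundle of
the trivial bundle, also written $A$, whose fibre at $gT$ is $gA$. Near the
base point its sections are $s=\exp(\zeta e-\bar\zeta e^*)\cdot a(\zeta)$ with
$a(\zeta)\in A$. At $\zeta=0$,
\begin{equation}\label{eq:derivative}
 \partial s=\partial a+(e\cdot a)\,\dd\zeta,\qquad
 \db s=\db a-(e^*\cdot a)\,\dd\bar\zeta.
\end{equation}
In particular, the vectors of weight at most $w$ span a holomorphic subbundle.
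Its quotient by the lower weights is a sum of copies of $\cO(w)$; for example,
the weight $-1$ in $V_1$ gives the tautological bundle. The canonical bundle is
$\Omega=\cO(-2)$.

Put $P=\C z_0\oplus\C\bar z_0$. We define an orthogonal grading
$\C^{n+2}=\bigoplus_jW_j$ with $W_{-j}=\bar W_j$.

\smallskip\noindent\emph{Types I and II.}
The weight vector $z_0$ generates a single copy of $V_{n_0}$. Put
$k=(n_0-\lambda)/2$, $z_a=e^az_0$, $L=\C z_0$ and
$U=\operatorname{span}(z_1,\dots,z_k)$. The spaces $\bar U,\bar L,L,U$ have
disjoint sets of weights. Let $R$ be the orthogonal complement of their sum,
and set
\[
 (W_{-2},W_{-1},W_0,W_1,W_2)=(\bar U,\bar L,R,L,U).
\]

\noindent\emph{Type III.}
Here $P$ is the zero weight space. Let $U$ be the sum of the positive weight
spaces, put $k=\dim U=n/2$, and set $(W_{-1},W_0,W_1)=(\bar U,P,U)$.

\smallskip
The grading is a twistor lift of $f$ in the sense of Burstall--Rawnsley
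\cite{BR}. The same isotropic bundles occur in the deformation argument of
\cite[Section 4]{CHY}. We write $\partial A\subset A'$ if $\partial s$ takes
values in $A'$ for every local section $s$ of $A$.

\begin{lemma}
In all types,
\begin{equation}\label{eq:horizontal}
 \partial W_j\subset W_j\oplus W_{j+1},\qquad
 \db W_j\subset W_j\oplus W_{j-1}.
\end{equation}
\end{lemma}

\begin{proof}
By \eqref{eq:derivative} and conjugation, it suffices to show that
$eW_j\subset W_j\oplus W_{j+1}$. In Type III this holds because all weights are
even. In Types I and II we have $e(L\oplus U)\subset U$ and
$e^*U\subset L\oplus U$. Moreover $e^*z_0\in R$: it is orthogonal to
$\bar U,L,U$ by its weight, and to $\bar L$ because $(e^*z_0,z_0)=0$.
Conjugation gives $e\bar U\subset\bar U\oplus\bar L$ and $e\bar L\subset R$.
Finally, $e^*$ maps $\bar U\oplus\bar L\oplus U$ into $R^\perp$, so
$eR\subset R\oplus L$.
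\end{proof}

The algebra $\g=\Lambda^2\C^{n+2}$ inherits the orthogonal grading
$\g_j=\sum_{a+b=j}W_a\wedge W_b$. It satisfies $\g_jW_a\subset W_{a+j}$ and
$\bar\g_j=\g_{-j}$, and we have just seen that $e\in\g_0\oplus\g_1$. The
bundles $\g_j$ therefore also satisfy \eqref{eq:horizontal}. Subscripts, as in
$s_j$, $s_{>j}$ and $\g_{\ge j}$, will refer to this grading.

Let $r_j=\dim\g_j$, and let $d_j$ and $u$ be the sums of the weights of $\g_j$
and of $U$. The weights of $R$ and of $P$ sum to zero, which gives
Table~\ref{tab:grading}.

\begin{table}[H]
\centering
\caption{The spaces $\g_j$ for $j>0$. Those not listed are zero.}
\label{tab:grading}
\renewcommand{\arraystretch}{1.2}
\begin{tabular}{@{}lclll@{}}
\toprule
 & $j$ & $\g_j$ & $r_j$ & $d_j$\\
\midrule
Types I and II & 1 & $(L\wedge R)\oplus(\bar L\wedge U)$ & $n-k$
 & $u+(n-3k)\lambda$\\
$u=k(\lambda+k+1)$ & 2 & $U\wedge R$ & $k(n-2k)$ & $(n-2k)u$\\
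 & 3 & $L\wedge U$ & $k$ & $u+k\lambda$\\
 & 4 & $\Lambda^2U$ & $k(k-1)/2$ & $(k-1)u$\\
\midrule
Type III & 1 & $P\wedge U$ & $2k$ & $2u$\\
$u=(m_1^2+m_2^2+2n)/4$ & 2 & $\Lambda^2U$ & $k(k-1)/2$ & $(k-1)u$\\
\bottomrule
\end{tabular}
\end{table}

\section{Morse index and nullity}\label{sec:index}

In Section~\ref{sec:second} we write the second variation as a difference of
squares, and in Section~\ref{sec:count} we read off its index and kernel. The
kernel of a quadratic form means its radical, $\Gamma$ denotes smooth sections,
and $\|\cdot\|$ is the $L^2$ norm.

\subsection{Second variation and graded decomposition}\label{sec:second}

Let $I_A$ and $I_E$ be the second variations of area and energy at $f$.
Ejiri--Micallef \cite[Theorem 2.1 and its proof]{EM} showed that, for any
conformal minimal immersion of a closed Riemann surface $\Sigma$,
\begin{equation}\label{eq:EM}
 I_E(v)=I_A(v^\perp)+\|Cv\|^2 .
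\end{equation}
Here $C$ is a real linear operator with values in the $(0,1)$-forms with
coefficients in $T\Sigma$. On tangent fields it is a nonzero constant multiple
of the $\db$-operator of $T\Sigma$. We recall the consequence in genus zero.

\begin{lemma}\label{lem:EM}
The index of $I_E$ is $\Ind f$. The map $v\mapsto v^\perp$ sends $\ker I_E$
onto $\ker J_f$, with kernel of real dimension $6$.
\end{lemma}

\begin{proof}
On $TS^2=\cO(2)$ the operator $\db$ is onto, with kernel of real dimension $6$.
Let $\mathcal T$ be a complement of this kernel among the tangent fields. Then
$\Gamma(f^*TQ_n)=\ker C\oplus\mathcal T$. By \eqref{eq:EM}, the summands are
$I_E$-orthogonal and $I_E$ is positive definite on $\mathcal T$. On $\ker C$,
the form $I_E$ is the pullback of $I_A$ by $v\mapsto v^\perp$, which maps onto
the normal fields with $6$-dimensional kernel.
\end{proof}

The action of $\mathfrak{so}(n+2)$ on the symmetric space $Q_n$ identifies
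$f^*TQ_n$ with the real part of
\[
 \mathfrak p=P\wedge P^\perp=\bigoplus_{j\ \mathrm{odd}}\g_j .
\]
We scale the trace norm on $\g$ so that this is an isometry. By the standard
formulas for symmetric spaces \cite[Chapter 1]{BR}, the $\mathfrak p$-part of
$\dd v$ is $\nabla v$, the remaining part is $[\dd f,v]$, and
$I_E(v)=\|\nabla v\|^2-\|[\dd f,v]\|^2$. By \eqref{eq:horizontal}, this reads
\[
 I_E(v)=\sum_{j\ \mathrm{odd}}\Bigl(
 \bigl\{\|(\partial v_j)_j\|^2-\|(\db v_j)_{j-1}\|^2\bigr\}
 +\bigl\{\|(\db v_j)_j\|^2-\|(\partial v_j)_{j+1}\|^2\bigr\}\Bigr).
\]
Call the expression in the first pair of braces $q_j(v_j)$. It is a Hermitian
form on $\Gamma(\g_j)$. Stokes' theorem gives
\begin{equation}\label{eq:stokes}
 \|\partial s\|=\|\db s\|\qquad\text{for every smooth }s:S^2\to\g .
\end{equation}
For $s=v_j$, this says that the two expressions in braces are equal. Since
$v_{-j}=\bar v_j$, the indices $j$ and $-j$ contribute equally. Hence
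\begin{equation}\label{eq:split}
 I_E(v)=4q_1(v_1)+4q_3(v_3),
\end{equation}
where $v_1\in\Gamma(\g_1)$ and $v_3\in\Gamma(\g_3)$ are arbitrary.

By \eqref{eq:horizontal}, $\g_{<j}$ is a holomorphic subbundle of the trivial
bundle, and $\partial\g_{<j}\subset\g_{\le j}$. So we have holomorphic bundles
and operators induced by $\partial$:
\[
 E_j=\g/\g_{<j},\qquad
 \theta_j:\Gamma(E_j)\to\Gamma(\Omega\otimes E_{j+1}).
\]
Local holomorphic sections of $E_j$ lift to holomorphic $\g$-valued functions,
so $\theta_j$ takes holomorphic sections to holomorphic sections. We identify
$E_j$ with $\g_{\ge j}$ as a Hermitian bundle. Its Dolbeault operator is then
$\db_js=(\db s)_{\ge j}$, and $\theta_js=(\partial s)_{>j}$.

For $s\in\Gamma(\g_{\ge j})$, the decompositions
$\partial s=(\partial s_j)_j+\theta_js$ and $\db s=(\db s_j)_{j-1}+\db_js$ are
orthogonal. Thus \eqref{eq:stokes} becomes
\begin{equation}\label{eq:squares}
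 q_j(s_j)=\|\db_js\|^2-\|\theta_js\|^2\qquad(s\in\Gamma(E_j)).
\end{equation}
This is our counterpart of the identity of Ball--Madnick \cite{BM2}. The left
side does not involve $s_{>j}$, which we are therefore free to choose.

\subsection{Holomorphic sections, index and nullity}\label{sec:count}

The next lemma contains the representation theory that we need. Its proof
filters a differential operator so that the graded pieces are bundle maps, a
device familiar from variations of Hodge structure \cite{Zucker}.

\begin{lemma}\label{lem:onto}
For $j=1,3$ we have $H^1(E_j)=H^1(\Omega\otimes E_{j+1})=0$, and
$\theta_j:H^0(E_j)\to H^0(\Omega\otimes E_{j+1})$ is onto.
\end{lemma}

\begin{proof}
Since $E_j$ is a quotient of a trivial bundle on $\CP^1$, we have $H^1(E_j)=0$.
Call a $\C$-linear map between the sheaves of sections of two holomorphic
bundles \emph{good} if it is onto on $H^0$ and bijective on $H^1$. We must show
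that $\theta_j$ is good. Since $H^2$ vanishes, the five lemma shows that a map
of filtered bundles is good when all its graded pieces are good.

The weights of $\g$ are even, and we denote weight spaces by superscripts.
Filter $E_j$ by the holomorphic subbundles $E_j^{\le w}$. By
\eqref{eq:derivative}, $\theta_j$ maps $E_j^{\le w}$ into
$\Omega\otimes E_{j+1}^{\le w+2}$. By the same formula and homogeneity, its
graded pieces are
\[
 1\otimes N_w:\ \cO(w)\otimes\g_{\ge j}^{w}\longrightarrow
 \cO(w)\otimes\g_{>j}^{w+2},\qquad N_w(x)=[e,x]_{>j}.
\]
As $H^1(\cO(w))=0$ for $w\ge0$, it suffices to prove that $N_w$ is onto for
$w\ge0$ and bijective for $w\le-2$.

Let $w\ge0$, and let $y\in\g_{>j}^{w+2}$ be orthogonal to the image of $N_w$.
Then $[e^*,y]$ lies in $\g_{\ge j}^w$ and is orthogonal to that space, so
$[e^*,y]=0$. A lowest weight vector cannot have positive weight, so $y=0$.

Let $w\le-2$. The only summands in Table~\ref{tab:grading} that can contain a
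nonpositive weight are $L\wedge R$ and $U\wedge R$. So the source and target of
$N_w$ are zero unless $j=1$ and $f$ has Type I or II. In that case they are
\[
 \bigoplus_{a=0}^{k-1}z_a\wedge R^{w-\lambda-2a}
 \qquad\text{and}\qquad
 \bigoplus_{a=0}^{k-1}z_{a+1}\wedge R^{w-\lambda-2a}.
\]
The source has no term with $a=k$, because $w-\lambda-2k<-n_0$. For
$x\in R^{w-\lambda-2a}$, the vector $ex\in R\oplus L$ has negative weight, so
it lies in $R$. Hence
\[
 N_w(z_a\wedge x)\equiv z_{a+1}\wedge x\pmod{z_a\wedge R}.
\]
Thus $N_w$ is block triangular with invertible diagonal blocks.
\end{proof}

Put $\cS_j=\{s\in H^0(E_j):\theta_js=0\}$ and $h^0=\dim_\C H^0$.

\begin{proposition}\label{prop:inertia}
For $j=1,3$, the Hermitian form $q_j$ has complex index
$h^0(\Omega\otimes E_{j+1})$, and $s\mapsto s_j$ is an isomorphism from $\cS_j$
onto $\ker q_j$.
\end{proposition}

\begin{proof}
The orthogonal projection of $\dd$ to $\g_{>j}$ is a metric connection with
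$(0,1)$-part $\db_{j+1}$, so it is the Chern connection of $E_{j+1}$. Its
$(1,0)$-part $D'$ is the restriction of $\theta_j$ to $\Gamma(\g_{>j})$. The
Hodge theorem gives
\[
 \Gamma(\Omega\otimes E_{j+1})=D'\Gamma(E_{j+1})\oplus
 H^0(\Omega\otimes E_{j+1}).
\]
Moreover, $D'$ is injective. Indeed, if $D't=0$, then $\langle\cdot,t\rangle$
lies in $H^0(E_{j+1}^*)$, which vanishes by Serre duality and
Lemma~\ref{lem:onto}. So for each $v\in\Gamma(\g_j)$ there is exactly one
$t\in\Gamma(\g_{>j})$ such that $\theta_j(v+t)$ is holomorphic. In other words,
$s\mapsto s_j$ is an isomorphism from
\[
 X=\{s\in\Gamma(E_j):\theta_js\text{ is holomorphic}\}
\]
onto $\Gamma(\g_j)$, and we may study the form \eqref{eq:squares} on $X$.

Let $X_0=\{s\in\Gamma(E_j):\theta_js=0\}$, and let $X_1$ be a complement of
$\cS_j$ in $H^0(E_j)$. By Lemma~\ref{lem:onto}, $\theta_j$ maps $X_1$
isomorphically onto $H^0(\Omega\otimes E_{j+1})$, so $X=X_0\oplus X_1$. Since
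$\theta_j$ vanishes on $X_0$ and $\db_j$ vanishes on $X_1$, the summands are
orthogonal for \eqref{eq:squares}. On $X_1$ the form is $-\|\theta_js\|^2$,
which is negative definite. On $X_0$ it is $\|\db_js\|^2$, which is nonnegative
with kernel $\cS_j$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:index}]
The weight filtration shows that $\deg E_j=\sum_{i\ge j}d_i$. For $j=1,3$,
Lemma~\ref{lem:onto} and the Riemann--Roch theorem give
\[
 h^0(E_j)=\sum_{i\ge j}(d_i+r_i),\qquad
 h^0(\Omega\otimes E_{j+1})=\sum_{i>j}(d_i-r_i),
\]
and $\dim_\C\cS_j$ is the difference of these numbers. By Lemma~\ref{lem:EM},
\eqref{eq:split} and Proposition~\ref{prop:inertia},
\begin{align*}
 \tfrac12\Ind f&=(d_2-r_2)+(d_3-r_3)+2(d_4-r_4),\\
 \tfrac12\Nul f+3&=d_1+d_3+r_1+2r_2+3r_3+4r_4 .
\end{align*}
It remains to insert the values in Table~\ref{tab:grading}. In Types I and II,
where $n_0=\lambda+2k$, we obtain
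\[
 \Ind f=2nk(\lambda+k)-2k,\qquad
 \tfrac12\Nul f+3=n(n_0+1)+2k,\qquad
 \frac4K=n_0+2k(\lambda+k).
\]
In Type III, where $n=2k$ and $4u=m_1^2+m_2^2+2n$, we obtain
\[
 \Ind f=(k-1)(2u-k),\qquad
 \tfrac12\Nul f+3=2u+k(k+1),\qquad \frac4K=u.
\]
These are the entries of Table~\ref{tab:main}. In each of the two displays, the
first two quantities add up to $n(1+4/K)$, which is \eqref{eq:unified}.
\end{proof}

\section{Integrability of normal Jacobi fields}\label{sec:int}

The families below are those of \cite[Section 4]{CHY}, written without frames.
In particular, the skew-symmetric correction in Types I and II is an idea of
that paper. Lemma~\ref{lem:onto} and Proposition~\ref{prop:inertia} replace its
recurrences and its counts of parameters and equations. For linearized twistor
lifts in round spheres, see \cite{LW,Karpukhin,Caniato}.

Let $\cZ$ be the $\SO(n+2)$-orbit of the grading $(W_j)$ of $\C^{n+2}$. Passing
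to the flag $(W_{\le j})$ makes $\cZ$ a flag manifold of $\SO(n+2,\C)$. Its
tangent spaces are $\g/\g_{\le0}$, and the subspaces $\g_{\le1}/\g_{\le0}$ form
an invariant holomorphic distribution $\mathcal D$ \cite[Chapter 4]{BR}. A map
$\psi:S^2\to\cZ$ is a grading of the trivial bundle. It satisfies
\eqref{eq:horizontal} exactly when it is holomorphic and tangent to
$\mathcal D$, and we then call it \emph{superhorizontal}. For such a map,
$E_j$, $\theta_j$ and $\cS_j(\psi)$ are defined as before, and
\[
 \psi^*T\cZ=E_1,\qquad \psi^*(T\cZ/\mathcal D)=E_2 .
\]
We write $\psi_0$ for the lift of $f$ from Section~\ref{sec:setup}, so that
$\cS_j=\cS_j(\psi_0)$.

\begin{lemma}\label{lem:moduli}
The pairs $(\psi,\sigma)$, with $\psi$ superhorizontal and close to $\psi_0$
and with $\sigma\in\cS_3(\psi)$, form a complex manifold $M$. Its tangent space
at $(\psi_0,0)$ is $\cS_1\oplus\cS_3$.
\end{lemma}

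\begin{proof}
Since $H^1(E_1)=0$, the holomorphic maps near $\psi_0$ form a manifold with
tangent space $H^0(E_1)$ \cite[Section II.1]{Kollar}. In a family of bundles on
$\CP^1$, the vanishing of $H^1$ is an open condition, and where it holds the
spaces $H^0$ form a vector bundle \cite[Section III.12]{Hartshorne}. By
Lemma~\ref{lem:onto}, $\psi\mapsto\partial\psi\bmod\mathcal D$ is therefore a
section of a vector bundle with fibres
$H^0(\Omega\otimes\psi^*(T\cZ/\mathcal D))$. Its zeros are the superhorizontal
maps.

To differentiate this section at $\psi_0$, write a variation locally as
$\psi_t=a_t\psi_0$, with $a_t$ holomorphic, $\SO(n+2,\C)$-valued and $a_0=1$.
Its velocity is $s=\dot a\bmod\g_{\le0}$. Modulo $\mathcal D$, the form
$a_t^{-1}\partial\psi_t$ is the class of $a_t^{-1}\partial a_t$ in
$\Omega\otimes E_2$, and its derivative at $t=0$ is $\theta_1s$. Since
$\theta_1$ is onto, the superhorizontal maps near $\psi_0$ form a manifold with
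tangent space $\cS_1$.

Over this manifold, $\theta_3:H^0(E_3)\to H^0(\Omega\otimes E_4)$ is a map of
vector bundles, again by Lemma~\ref{lem:onto}. It is onto at $\psi_0$, and
hence nearby. Its kernel is thus a vector bundle, with total space $M$.
\end{proof}

The following test for harmonicity is the usual twistor argument
\cite{ES,BR}, and it is also used in \cite{CHY}.

\begin{lemma}\label{lem:harmonic}
Let $\ell$ be a null line subbundle of $S^2\times\C^{n+2}$, and put
$P=\ell\oplus\bar\ell$. Suppose that a subbundle $F\subset P^\perp$ satisfies
\[
 \db F\subset F\oplus P,\qquad \partial\ell\subset F\oplus P,\qquad
 \db\ell\perp F .
\]
Then the map $\ell:S^2\to Q_n$ is weakly conformal and harmonic.
\end{lemma}

\begin{proof}
The pullback of $T^{1,0}Q_n$ is $\Hom(\ell,P^\perp)$, with the connection
obtained from $\dd$ by orthogonal projection. In a holomorphic coordinate
$\zeta$, let $\xi$ and $\eta$ be the $T^{1,0}$-parts of the $\zeta$- and
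$\bar\zeta$-derivatives of the map. By hypothesis, $\xi$ lies in $\Hom(\ell,F)$
and $\eta$ in its orthogonal complement. Thus $\xi\perp\eta$, which is weak
conformality. The bundle $\Hom(\ell,F)$ is preserved by $\nabla_{\bar\zeta}$,
so its complement is preserved by $\nabla_\zeta$. The tension field is
represented by $\nabla_{\bar\zeta}\xi=\nabla_\zeta\eta$. It lies in both
bundles, and so vanishes.
\end{proof}

\subsection{Types I and II}

\begin{proof}[Proof of Theorem~\ref{thm:int} for Types I and II]
Let $(\psi,\sigma)\in M$, and let $\bar U,\bar L,R,L,U$ now denote the grading
of $\psi$. Regard $\sigma$ as a section of $\g_{\ge3}$. The equations
$\db_3\sigma=0$ and $\theta_3\sigma=0$ say that $\db\sigma$ takes values in
$\g_2$ and $\partial\sigma$ in $\g_3$. For degree reasons, $\sigma^2=0$ and
$\sigma$ kills $R\oplus L\oplus U$. Hence $\gamma=1+\sigma=\exp\sigma$
preserves the bilinear form, fixes $R$ and $L$ pointwise, and preserves
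$R^\perp$. Define
\[
 G=\gamma\bar U,\qquad \ell=(L\oplus G)\cap G^\perp,\qquad
 P=\ell\oplus\bar\ell .
\]
The bundle $\ell\oplus G=\gamma(L\oplus\bar U)$ is isotropic of rank $k+1$. So
$\ell$ is a null line bundle, and $R^\perp=G\oplus P\oplus\bar G$ orthogonally.
For a local section $c$ of $\bar U$,
\begin{align}
 \db(\gamma c)&=\gamma\,\db c+(\db\sigma)c\ \in\ G\oplus R,\label{eq:G1}\\
 \partial(\gamma c)&=\gamma\,\partial c+(\partial\sigma)c\ \in\
 \gamma(\bar U\oplus\bar L\oplus L)=G\oplus P.\label{eq:G2}
\end{align}
The last equality holds because each side is the annihilator of $G$ in
$R^\perp$ for the bilinear form.

We apply Lemma~\ref{lem:harmonic} with $F=\bar G$. Conjugating \eqref{eq:G2}
gives $\db F\subset F\oplus P$. By \eqref{eq:G1} we have $\db G\perp P$, so
$\partial P\perp G$ and, by conjugation, $\db P\perp F$. Finally,
$\partial L$ and $\partial G$ are orthogonal to $R$, so $\partial\ell$ is
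orthogonal to $R$ as well as to $G$. Hence $\partial\ell\subset F\oplus P$. The
maps $f_{\psi,\sigma}=\ell$ thus form a smooth family of weakly conformal
harmonic maps, and $f_{\psi_0,0}=f$.

Next we find the variation field $v$ in a direction
$(s,\sigma)\in\cS_1\oplus\cS_3$. The map $f_{\psi,0}$ is the line $L$ of
$\psi$. In the direction $s$, the grading moves by the infinitesimal rotation
$s+\bar s$, because $\bar s\in\g_{\le0}$. So $f$ moves by the
$\mathfrak p$-part of $s+\bar s$. For the direction $\sigma$, take $Z\in L$ and
let $Z_t$ be its component orthogonal to $(1+t\sigma)\bar U$. Then
$\dot Z\in\bar U$, and for $c\in\bar U$,
\[
 \langle\dot Z,c\rangle=-\langle Z,\sigma c\rangle
 =\langle\bar\sigma Z,c\rangle .
\]
Thus $\dot Z=(\sigma_3+\bar\sigma_3)Z$. Altogether,
\begin{equation}\label{eq:velocity}
 v_1=s_1,\qquad v_3=s_3+\sigma_3 .
\end{equation}

By \eqref{eq:velocity} and Proposition~\ref{prop:inertia}, the map
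$(s,\sigma)\mapsto v$ is injective. Its image lies in $\ker I_E$, since the
family consists of harmonic maps. By \eqref{eq:split} and the same proposition,
$\ker I_E$ has the dimension of $\cS_1\oplus\cS_3$, so the image is all of
$\ker I_E$. By Lemma~\ref{lem:EM}, the map $(s,\sigma)\mapsto v^\perp$ is onto
$\ker J_f$. Choose a linear right inverse, and compose it with a
parametrization of $M$ by $\cS_1\oplus\cS_3$ that is centred at $(\psi_0,0)$
and has identity differential there. The resulting subfamily is $\Phi$. Its
members near $f$ are immersions, and they are minimal because they are
conformal and harmonic.
\end{proof}

\subsection{Types III.I and III.II}

\begin{proof}[Proof of Theorem~\ref{thm:int} for Type III]
Here $\g_3=0$, so $M$ consists of the superhorizontal maps $\psi$ near
$\psi_0$. Let $f_\psi$ be the null line in $W_0$ that is close to $f$. By
\eqref{eq:horizontal}, Lemma~\ref{lem:harmonic} applies with $F=W_1$. As
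before, the variation field in the direction $s\in\cS_1$ is the
$\mathfrak p$-part of $s+\bar s$. So \eqref{eq:velocity} holds with $\sigma=0$,
and the last paragraph of the preceding proof applies unchanged.
\end{proof}

\end{document}
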